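\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\tr{\mathrm{tr}}
\def\Ric{\mathrm{Ric}}

\begin{document}

\title{Instability of static black holes sourced by scalar fields,\\ without spatial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a static, asymptotically flat black hole of Einstein-scalar gravity is linearly unstable whenever the scalar potential is nonpositive, and not identically zero, in its exterior. No spatial symmetry is assumed. The number of scalars, their target metric, the spacetime dimension $D\ge4$ and the number of nondegenerate horizons are arbitrary. The perturbation is built from a conformal rescaling of space by the lapse. Its energy is computed in closed form, and its sign follows from a sharp bound on the stability operator of the horizon. In the theories known to have exact black holes with $1/r$ hair and a quintic potential, we conclude that every hairy static solution, spherical or not, is unstable.
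\end{abstract}

\section*{Introduction and motivations}

The classical no-hair theorems exclude static, spherical, asymptotically flat (AF) black holes (BHs) with minimally coupled scalar hair if the potential is convex or nonnegative~\cite{Bek,Sud}. With negative potentials hair does occur, and many examples are known, both numerical and exact~\cite{NS,Ana,AO,HR,XL}. Cadoni and Franzin~\cite{CF,CF2} obtained closed-form BHs whose scalar decays as $1/r$ and whose potential is quintic near the vacuum. They showed that at large mass these BHs have the thermodynamics of the Schwarzschild solution.

This raises the question of whether such theories contain any hairy BH that can persist. Radial instabilities have been found model by model~\cite{NS,AD,CYB}. The closest work is that of Anabal\'on and Deruelle~\cite{AD}. For the exact family of Ref.~\cite{Ana}, whose potentials include the generic ones of Ref.~\cite{CF}, they established radial instability analytically for part of the parameter range and numerically at sample points in the rest.

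A radial analysis cannot settle the question, because static hairy solutions need not be spherical. Axisymmetric BHs and balanced pairs of BHs have been found numerically for other potentials~\cite{KKRS,HR2}. In flat space, Derrick's scaling argument~\cite{Der} proves instability without any symmetry. It has been adapted to gravity in several ways~\cite{HS,CR,HOPR}. As far as we know, none of these produces a growing solution of the coupled linearized equations around a BH without symmetry.

Our main result supplies such a solution. \emph{Every static AF solution with nondegenerate horizons, along which the potential satisfies $V\le0$ and $V\not\equiv0$, has a perturbation that grows exponentially in time.} For a single scalar with a monotone potential the sign condition is automatic. This applies to all the potentials of Ref.~\cite{CF}, so none of those theories has a stable static hairy BH of any shape.

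Several tools come from earlier work. The energy is the canonical energy of Hollands and Wald~\cite{HW}. The passage from negative energy to exponential growth is due, in vacuum, to Prabhu and Wald~\cite{PW}, following Ref.~\cite{LMP}; we rederive it with the scalars included. Conformal factors built from the lapse go back to Bunting and Masood-ul-Alam~\cite{BM}, and the analogous harmonic factor drives Bray's flow~\cite{Bray}. The new steps are the energy formula (\ref{energy}) and the horizon bound (\ref{bound}) that fixes its sign.

Sect.~\ref{s1} describes the static solutions. Sect.~\ref{s2} reduces instability to the sign of a quadratic form. The horizon bound is derived in Sect.~\ref{s3}, and the unstable perturbation in Sect.~\ref{s4}. Sect.~\ref{s5} applies the result to specific theories, and Sect.~\ref{s6} collects our conclusions.

\section{The static solutions and their asymptotic behavior}\label{s1}

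We work in $n+1\ge4$ dimensions with the action
\be
\int d^{n+1}x\,\sqrt{-\mathbf g}\,\left(\mathcal R-2\,\partial_\mu\phi\cdot\partial^\mu\phi-V(\phi)\right).
\ee
The field $\phi$ takes values in a Riemannian manifold, whose metric is denoted by a dot. The potential is smooth and $V'$ is its gradient. A static solution has $ds^2=-N^2dt^2+g$, with $(g,N,\phi)$ smooth on a connected $n$-manifold $\Sigma$. We make two assumptions.

\emph{Infinity.} $\Sigma$ is the union of a compact set and one Euclidean end, in which
\be
g_{ij}-\delta_{ij},\quad N-1,\quad \phi-\phi_\infty\ =\ O(r^{-\tau}),\qquad \tfrac{n-2}{2}<\tau\le n-2 .
\ee
The symbol $O$ includes the statement that each derivative gains a factor $1/r$.

\emph{Horizons.} $N$ is positive in the interior and vanishes on the boundary $\Gamma=\bigcup_i\Gamma_i$, which may be empty. The double of $\Sigma$ across $\Gamma$ is smooth, with $g$ and $\phi$ even and $N$ odd. On $\Gamma_i$ we have $\partial_\nu N=\kappa_i$, a positive constant. Here and below the unit normal $\nu$ points to the side containing infinity.

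This is the usual regular, nondegenerate horizon. It is totally geodesic, and $\partial_\nu\phi=0$ on it. If $x$ is the distance from $\Gamma_i$, the spacetime extends smoothly in the coordinates $x\cosh\kappa_it$ and $x\sinh\kappa_it$. The slices of constant $t$ then all end on the bifurcation surface $\Gamma_i$.

Let $\gamma_{ij}=\nabla_i\phi\cdot\nabla_j\phi$ and define
\be
C=R_g-2\,\tr\gamma-V,\qquad E=\Ric-2\gamma-\frac{V}{n-1}\,g,
\ee
\be
\D\alpha=\Big(\nabla^2\alpha-\alpha E,\ \ \nabla^i(\alpha\nabla_i\phi)-\tfrac14\alpha V'\Big).
\ee
The operator $\D$ maps a function to a pair, made of a symmetric tensor and a vector tangent to the target. The field equations are $C=0$ and $\D N=0$. They imply
\be\label{lapse}
\tr E=-\frac{V}{n-1},\qquad \Delta N=-\frac{VN}{n-1}.
\ee

The field equations show that $V$ and $V'$ are $O(r^{-\tau-2})$. Integrating $\nabla_iV=V'\cdot\nabla_i\phi$ from infinity improves this to $V=O(r^{-2\tau-2})$. The flat Laplacian of $N$ is then $O(r^{-2\tau-2})$, with $2\tau+2>n$. Hence
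\be\label{expan}
N=1-m\,r^{2-n}+O(r^{2-n-\epsilon})
\ee
for some $\epsilon>0$. If $A_i$ is the area of $\Gamma_i$, the flux of $\nabla N$ at infinity is
\be\label{smarr}
\Phi=(n-2)\,|S^{n-1}|\,m=\sum_i\kappa_iA_i+\int_\Sigma\Delta N .
\ee

Finally, the stability operator of the horizon is
\be
J=-\Delta_\Gamma-\Ric(\nu,\nu)=-\Delta_\Gamma+\tr_\Gamma E ,
\ee
where $\tr_\Gamma$ is the trace along $\Gamma$.

\section{The perturbation technique}\label{s2}

No sign of $V$ is needed in this section. We describe a perturbation by $q=(\frac12\delta g,\delta\phi)$ and $p=(k,P)$, together with the lapse perturbation $\delta N$ and the shift $\beta$. Here $k$ is the extrinsic curvature of the slices and $P$ is the normal derivative of $\phi$. Both vanish in the background.

Let $\A q$ be the variation of $\D N$ at fixed $N$, and let $\C q$ be the variation of $C$. For a vector field $X$, set $\G X=(\frac12\mathcal L_Xg,\,X^i\nabla_i\phi)$. The linearized ADM equations are
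\be\label{adm}
\dot q=Np+\G\beta,\qquad \dot p=\A q+\D\,\delta N,\qquad \C q=0,
\ee
\be\label{mom}
\nabla^j\sigma_{ij}=2P\cdot\nabla_i\phi,\qquad \sigma=k-(\tr k)\,g .
\ee
We call $p$ \emph{constrained} if it satisfies (\ref{mom}). Let $\mathcal P$ be the space of constrained pairs that are smooth up to $\Gamma$ and square integrable with all their derivatives. We call $p\in\mathcal P$ \emph{admissible} if also $\tr_\Gamma k=0$.

Define $Lp=-\A(Np)$ and
\be
\langle p,p'\rangle=\sigma^{ij}k'_{ij}+2P\cdot P',\qquad
K(p,p')=\int_\Sigma N\langle p,p'\rangle,\qquad B(p,p')=K(p,Lp').
\ee
Up to normalization, $K$ is the kinetic part of the canonical energy and $B$ is its potential part, evaluated on $q=Np$.

\subsection*{Identities}

Since $\D N=0$, we have
\be\label{gauge}
N\,\D\alpha=\G X_\alpha,\qquad X_\alpha=N\nabla\alpha-\alpha\nabla N .
\ee
A pair $p$ is constrained exactly when $\langle p,\G X\rangle=\nabla_i(\sigma^{ij}X_j)$ for all $X$. On $\Gamma$ we have $X_\alpha=-\kappa\alpha\nu$ and $\sigma(\nu,\nu)=-\tr_\Gamma k$. So, for constrained $p$,
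\be\label{flux}
K(p,\D\alpha)=\oint_\infty\sigma(X_\alpha,\nu)-\oint_\Gamma\kappa\,\alpha\,\tr_\Gamma k .
\ee
The tensor part of $\D\alpha$ has $\Gamma$-trace $-J\alpha$.

Next, for arbitrary $(g,\phi)$ and fixed $\alpha$, the standard variation of the scalar curvature gives
\be\label{var}
\delta\int\alpha\,C\,d\mu_g=\int\big(2\langle q,\D\alpha\rangle-\alpha\,C\,\tr q\big)\,d\mu_g .
\ee
Here $\tr q=\frac12\tr\,\delta g$, and either $\alpha$ or $q$ has compact support in the interior. On the static solution we obtain four facts.

(a) We have $\int\alpha\,\C q=2\int\langle q,\D\alpha\rangle$. Taking $q=\G X$, for which $\C q=0$, shows that $\D\alpha$ is always constrained. Taking $q=Np$ and using (\ref{flux}) shows that $\C(Np)=0$ whenever $p$ is constrained.

(b) Covariance of the equation $\D N=0$ gives $\A\G X=-\D(X^i\nabla_iN)$.

(c) Set $\alpha=N$ in (\ref{var}) and vary once more. This shows that
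\[
2\int\langle q',\A q\rangle-\int N\,\tr q'\,\C q
\]
is symmetric in $q$ and $q'$. The operators have second order, so no boundary term arises when $q$ and $q'$ both vanish on $\Gamma$. By (a), $B$ is therefore symmetric on $\mathcal P$.

(d) If $\C q=0$ and $X$ has compact support in the interior, then (c), (b) and (a) give
\[
\int\langle\G X,\A q\rangle=-\int\langle q,\D(X^i\nabla_iN)\rangle=0 .
\]
So $Lp$ is constrained whenever $p$ is.

\subsection*{The kinetic energy}

Let $p\in\mathcal P$, and let $\alpha$ be smooth, with bounded support and $\alpha|_\Gamma=0$. Put $T=\Delta+V/(n-1)$, so that $T\alpha$ is the trace of the tensor part of $\D\alpha$. By (\ref{flux}),
\be
K(p,p)=K(p-\D\alpha,p-\D\alpha)\ \ge\ -\int_\Sigma N\,(\tr k-T\alpha)^2 .
\ee
With Dirichlet conditions $T$ is self-adjoint on $L^2(\Sigma)$, and these functions $\alpha$ form a core.

The kernel of $T$ is trivial. Indeed, if $T\alpha=0$, then $w=\alpha/N$ solves $\nabla^i(N^2\nabla_iw)=0$. For a cutoff $\chi$ at infinity this gives $\int\chi^2N^2|\nabla w|^2\le4\int\alpha^2|\nabla\chi|^2\to0$. Thus $w$ is constant, and $\alpha\in L^2$ forces $w=0$.

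The range of $T$ is therefore dense, and
\be\label{pos}
K(p,p)\ge0\quad\text{for all }p\in\mathcal P .
\ee

A gauge transformation with normal component $\alpha$ changes $p$ by $\D\alpha$. If $p$ is admissible and $\alpha\in H^2(\Sigma)$, then (\ref{flux}) gives
\be\label{inv}
K(p+\D\alpha,p+\D\alpha)=K(p,p)+\oint_\Gamma\kappa\,\alpha J\alpha .
\ee
When $J$ is positive, no such transformation can lower $K$.

\subsection*{Exponential growth}

Suppose that $p(0)$ is admissible and that $b=-B(p(0),p(0))>0$. Prescribe this $p(0)$, and let the perturbations $h_{\mu\nu}$ of the spacetime metric and $\delta\phi$ vanish at $t=0$. All the constraints are then satisfied.

In de Donder gauge the field equations form a linear wave system on the extended spacetime. Its solution exists for all $t$ and is smooth up to $\Gamma$. By the usual energy estimates it is square integrable on each slice, with all its derivatives.

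If $u$ is the unit normal to the slices, then $\delta N=-\frac12Nh(u,u)$ and $\beta_i=Nh(u,\partial_i)$. Both vanish on $\Gamma$. Both also vanish at $t=0$, so $\dot p(0)=0$.

The perturbed mean curvature vector of the surface $\Gamma$ vanishes, because $q(0)=0$ and $\tr_\Gamma k(0)=0$. Its component along $u$ on the slice $t$ is $\tr_\Gamma k(t)$, up to sign. Hence $p(t)$ stays admissible.

From (\ref{adm}) and (b),
\[
\ddot p=-Lp+\D(\delta\dot N-\beta^i\nabla_iN).
\]
The argument of $\D$ vanishes on $\Gamma$, so (\ref{flux}) gives $K(p',\ddot p)=-B(p',p)$ for every $p'\in\mathcal P$. Since $B$ is symmetric, $K(\dot p,\dot p)+B(p,p)$ is constant, and its value is $-b$. The function $I(t)=K(p,p)$ then obeys
\be
\ddot I=2K(\dot p,\dot p)-2B(p,p)=4K(\dot p,\dot p)+2b .
\ee

By (\ref{pos}), the Cauchy--Schwarz inequality holds for $K$ on $\mathcal P$. Applied to $K(p,\ddot p)=b$ at $t=0$, it gives $I(0)>0$. Applied to $\dot I=2K(p,\dot p)$, it gives $I\ddot I-\dot I^2\ge2bI$.

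Set $\omega^2=b/I(0)$ and $y=\ln(I/I(0))$. Then $\ddot y\ge2\omega^2e^{-y}$, with $y(0)=\dot y(0)=0$. For $t>0$ we have $\dot y>0$, and therefore $\dot y^2\ge4\omega^2(1-e^{-y})$. One more integration yields
\be\label{growth}
I(t)\ \ge\ I(0)\cosh^2\omega t .
\ee
It remains to find an admissible $p$ with $B(p,p)<0$.

\section{A sharp bound on the horizon}\label{s3}

Assume now that $V\le0$ on $\Sigma$ and that $\Gamma$ is not empty. For static fields this sign condition is the strong energy condition. By (\ref{lapse}), $N$ is subharmonic. Hence $N<1$, and $m>0$ by (\ref{smarr}).

We shall prove that the lowest eigenvalue $\lambda_i$ of $J$ on each component $\Gamma_i$ satisfies
\be\label{bound}
\lambda_i\ \ge\ 2c\,\kappa_i^2,\qquad c=\frac{n-1}{n-2}.
\ee
In four dimensions this reads $\lambda_i\ge4\kappa_i^2$. Equality holds for the Schwarzschild solution of horizon radius $r_h$, which has $\lambda=(n-1)(n-2)/2r_h^2$ and $\kappa=(n-2)/2r_h$.

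The argument modifies the monotonicity of $H/N$ in the optical metric $g/N^2$, used by Galloway~\cite{Gal} and Brendle~\cite{Bre}; see also Ref.~\cite{BF}. The factor $1-N^2$ below is that of the cylindrical ansatz of Agostiniani and Mazzieri~\cite{AM}. Other sharp inequalities under the same energy condition are due to Harvie~\cite{Har}.

Introduce three functions of $N$,
\be
F=N(1-N^2)^{-c},\qquad a=\frac{2cN}{1-N^2},\qquad G=N(1-N^2)^{-\frac{n-3}{n-2}} .
\ee
Denoting $d/dN$ by a prime, they satisfy
\be\label{ode}
\frac{F'}{F}=\frac1N+a,\qquad a'=\frac aN+\frac{a^2}{c},\qquad \frac{G'}{G}=\frac1N+\frac{n-3}{n-1}\,a .
\ee
For a hypersurface $S$ with second fundamental form $\mathrm{II}$ and mean curvature $H=\mathrm{div}\,\nu$, let
\be
Q=H-aN_\nu,\qquad \Theta=Q/G,
\ee
where $N_\nu=\partial_\nu N$. We also write $N_{\nu\nu}=\nabla^2N(\nu,\nu)$.

Move $S$ with normal speed $F$, that is, along the normal geodesics of $\hat g=g/F^2$. The variation formulas and the field equations give
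\begin{align*}
\partial_sH&=-\Delta_SF-F\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big),\\
\partial_sN_\nu&=FN_{\nu\nu}-F'|\nabla_SN|^2,\\
\Delta_SF&=F'(\Delta N-N_{\nu\nu}-HN_\nu)+F''|\nabla_SN|^2,\\
\Ric(\nu,\nu)&=(N_{\nu\nu}-\Delta N)/N+2\gamma(\nu,\nu).
\end{align*}
In $\partial_sQ$ the terms containing $N_{\nu\nu}$ cancel, by the first equation in (\ref{ode}). What remains is
\begin{align}
\frac{\partial_sQ}{F}={}&-a\,\Delta N-2\gamma(\nu,\nu)-\Big(\frac aN+a'\Big)|\nabla_SN|^2\nonumber\\
&-|\mathrm{II}|^2+\Big(\frac1N+a\Big)HN_\nu-a'N_\nu^2 .
\end{align}
The first line is nonpositive. In the second we use $|\mathrm{II}|^2\ge H^2/(n-1)$ and substitute $H=Q+aN_\nu$. The terms in $N_\nu^2$ cancel by the second equation in (\ref{ode}). The third equation then gives
\be\label{mono}
\partial_s\Theta\ \le\ -\frac{FG}{n-1}\,\Theta^2\ \le\ 0 .
\ee

Let $\psi>0$ be the lowest eigenfunction of $J$ on $\Gamma_i$, and let $S_\varepsilon$ be the graph $x=\varepsilon\psi$. On it,
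\[
H=\varepsilon\lambda_i\psi+O(\varepsilon^2),\qquad N=\varepsilon\kappa_i\psi+O(\varepsilon^2),\qquad N_\nu=\kappa_i+O(\varepsilon).
\]
So $\Theta\to\lambda_i/\kappa_i-2c\kappa_i$ uniformly as $\varepsilon\to0$. If (\ref{bound}) fails, we can choose $\varepsilon$ and $\theta>0$ with $\Theta<-\theta$ on $S_\varepsilon$.

On large coordinate spheres, (\ref{expan}) with $m>0$ shows that $Q$ is of order $1/r$. Since $G\ge N$, we can fix such a sphere $S_\infty$ on which $\Theta>-\theta$.

All horizons lie at infinite $\hat g$-distance. Hence some $\hat g$-geodesic realizes the distance between $S_\varepsilon$ and $S_\infty$, and it meets both orthogonally. It has no focal point of $S_\varepsilon$, even at its endpoint. A focal Jacobi field vanishing there would be a null vector of the nonnegative index form. It would then obey the natural boundary condition on $S_\infty$, so its derivative would vanish too, which is impossible.

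A small piece of $S_\varepsilon$ therefore flows smoothly along the whole geodesic. By (\ref{mono}) it arrives with $\Theta<-\theta$. It also touches $S_\infty$ from inside, so at the point of contact it has the same normal as $S_\infty$ and at least the same mean curvature. This gives $\Theta>-\theta$, a contradiction, and (\ref{bound}) is proved.

In particular $J$ is positive and invertible, and the spectral theorem gives
\be\label{tors}
2c\,\kappa_i^2\oint_{\Gamma_i}J^{-1}1\ \le\ A_i .
\ee

\section{The unstable perturbation}\label{s4}

Until the last step we use only the positivity of $J$. The pair $p_0=(g,0)$ is constrained, and $Np_0$ is the conformal perturbation $\delta g=2Ng$, $\delta\phi=0$. However, $p_0$ neither decays nor satisfies the horizon condition.

To correct both defects, choose a smooth function $\alpha$ such that
\be
\alpha=\tfrac12r^2\ \text{ for large }r,\qquad \alpha=-(n-1)\,J^{-1}1\ \text{ on }\Gamma ,
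\ee
and set $p_*=p_0-\D\alpha$. Then $p_*$ is constrained, $p_*=O(r^{-\tau})$, and $\tr_\Gamma k_*=(n-1)+J\alpha=0$. Far away, its scalar part is approximately $-r\partial_r\phi$, which is Derrick's scaling.

\subsection*{The energy}

Under $\delta g=2Ng$, at fixed $N$,
\[
\delta(\nabla^2N)=-2\,dN\otimes dN+|\nabla N|^2g,\qquad
\delta E=-(n-2)\nabla^2N+(\Delta N)\,g ,
\]
where we used (\ref{lapse}). So the tensor part $\ell$ of $-Lp_0$ and its trace are
\begin{align}
\ell&=-2\,dN\otimes dN+|\nabla N|^2g+(n-2)N\nabla^2N-N(\Delta N)\,g,\\
\tr\,\ell&=(n-2)|\nabla N|^2-2N\Delta N .
\end{align}
Integration by parts gives $2\int N|\nabla N|^2=\Phi-\int N^2\Delta N$. Hence
\be\label{e1}
K(p_0,Lp_0)=(n-1)\int N\,\tr\,\ell=\frac{n-1}{2}\Big[(n-2)\Phi-(n+2)\int N^2\Delta N\Big].
\ee

By (d), $Lp_0$ is constrained, so $K(Lp_0,\D\alpha)$ is given by (\ref{flux}). On the horizon, $\tr_\Gamma\ell=(n-1)\kappa^2$. At infinity $X_\alpha$ is asymptotic to $r\partial_r$. By (\ref{expan}), the leading term of $(\ell-g\,\tr\,\ell)(X_\alpha,\nu)$ is
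\[
(n-2)\,r\,\partial_r^2N\simeq-(n-1)(n-2)\,\partial_rN .
\]
Therefore
\be\label{e2}
K(\D\alpha,Lp_0)=(n-1)(n-2)\,\Phi+(n-1)\oint_\Gamma\kappa^3\alpha .
\ee

Finally, (\ref{gauge}) and (b) give $L\D\alpha=\D f$, where $f=X_\alpha^i\nabla_iN=O(r^{2-n})$. In (\ref{flux}) for $K(p_*,\D f)$, the horizon term vanishes because $\tr_\Gamma k_*=0$. The flux through a large sphere is $O(r^{-\tau})$. So $K(p_*,L\D\alpha)=0$, and $B(p_*,p_*)$ is (\ref{e1}) minus (\ref{e2}).

Inserting (\ref{smarr}), (\ref{lapse}) and the boundary value of $\alpha$, we find
\be\label{energy}
\boxed{\begin{aligned}
B(p_*,p_*)={}&\frac12\int_\Sigma\big[n-2+(n+2)N^2\big]\,N\,V\\
&-\frac{(n-1)(n-2)}{2}\sum_i\kappa_i\Big(A_i-2c\,\kappa_i^2\oint_{\Gamma_i}J^{-1}1\Big).
\end{aligned}}
\ee
This vanishes for the Schwarzschild solution. For weak fields without horizons it reduces to $n\int V$, in agreement with Derrick's calculation.

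\subsection*{Square integrable data}

The pair $p_*$ need not be square integrable, so we approximate it by admissible pairs $p_\rho$, with $\rho\to\infty$. Extend $r$ to a function $r\ge1$ on $\Sigma$. Unless $\rho$ is said to be fixed, the constants below do not depend on it.

Let $\chi_\rho=\chi(r/\rho)$ equal $1$ for $r\le\rho$ and $0$ for $r\ge2\rho$. The pair $\chi_\rho p_*$ violates (\ref{mom}) by $e=\sigma_*(\nabla\chi_\rho,\cdot)$. This error is $O(\rho^{-\tau-1})$ and is supported in $\rho\le r\le2\rho$. We remove it by correcting $\sigma$ twice, leaving $P$ unchanged.

First, let $W_i$ be the Euclidean Newtonian potentials with $\partial_j\partial_jW_i=-e_i$. Let $\zeta$ be a fixed cutoff, supported in the end and equal to $1$ for large $r$. Put
\be
s_{ij}=\zeta\,(\partial_iW_j+\partial_jW_i-\delta_{ij}\partial_lW_l)=O\big(\rho^{-\tau}(1+r/\rho)^{1-n}\big).
\ee
Where $\zeta=1$ the flat divergence of $s$ is $-e$. The remaining error is therefore
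\be
\tilde e=e+\mathrm{div}_g\,s=O\big(\rho^{-\tau}\,r^{-\tau-1}(1+r/\rho)^{1-n}\big).
\ee
Choose exponents with $\max(1,\frac{n-2}{2})<\mu'<\mu<\min(2\tau,n-1)$. Then $\tilde e=O(\epsilon_\rho\,r^{-\mu-1})$, where $\epsilon_\rho=\rho^{-\tau}+\rho^{\mu-2\tau}\to0$.

Second, let $\mathbb L$ be the conformal Killing operator. On a complete asymptotically Euclidean manifold, $\mathrm{div}\,\mathbb L$ is an isomorphism between weighted Sobolev spaces of any order, for vector fields with growth exponent in $(2-n,0)$~\cite{Can,CIY}. We apply this on the double of $\Sigma$, extending $\tilde e$ by zero, or on $\Sigma$ itself if $\Gamma$ is empty. It gives a unique decaying $Y$ with $\mathrm{div}\,\mathbb LY=-\tilde e$. By Sobolev embedding, $\mathbb LY=O(\epsilon_\rho\,r^{-\mu'})$.

For fixed $\rho$ we have $\tilde e=O(r^{-n})$. Hence $s$ and $\mathbb LY$ are $O(r^{1-n+\epsilon})$ for every $\epsilon>0$, and are square integrable with all derivatives. Adding $s+\mathbb LY$ to $\chi_\rho\sigma_*$ thus gives an element of $\mathcal P$.

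Its horizon trace $\tr_\Gamma k$ tends to zero in $C^\infty(\Gamma)$. We cancel it by adding $\D\alpha_\rho$, where $\alpha_\rho$ is supported in a fixed collar, equals $J^{-1}\tr_\Gamma k$ on $\Gamma$, and tends smoothly to zero. This defines the admissible pair $p_\rho$.

On compact sets $p_\rho\to p_*$ smoothly. Moreover $p_\rho=O(r^{-\tau_0})$, with $\tau_0=\min(\tau,\mu')>\frac{n-2}{2}$. We claim that $Lp_\rho=O(r^{-\tau_0-2})$. The only term that needs attention contains the Hessian of $V$. Far away it acts on $NP_\rho=-\chi_\rho X_\alpha^i\nabla_i\phi$, and gives $-\chi_\rho X_\alpha^i\nabla_iV'=O(r^{-\tau-2})$, as required.

Since $r^{-2\tau_0-2}$ is integrable, dominated convergence shows that
\be\label{conv}
B(p_\rho,p_\rho)\ \longrightarrow\ B(p_*,p_*).
\ee

Now let $V\le0$ and $V\not\equiv0$ on $\Sigma$. Then $J$ is positive by (\ref{bound}). The first line of (\ref{energy}) is negative, and the second is nonpositive by (\ref{tors}). By (\ref{conv}), $B(p_\rho,p_\rho)<0$ for large $\rho$, and Sect.~\ref{s2} applies. We have proved the following.

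\medskip\noindent\textbf{Theorem.} \emph{Let $(g,N,\phi)$ be a static solution as in Sect.~\ref{s1}, with $V(\phi)\le0$ and $V(\phi)\not\equiv0$ on $\Sigma$. Then the linearized field equations have a smooth solution, regular at the bifurcation surfaces and square integrable with all derivatives on each slice, such that}
\[
K(p(t),p(t))\ge K(p(0),p(0))\cosh^2\omega t,\qquad K(p(0),p(0))>0,\quad\omega>0 .
\]
\emph{The perturbation does not change the mass or the horizon areas. By (\ref{inv}), the lower bound survives every gauge transformation whose normal component lies in $H^2(\Sigma)$ on each slice. The same conclusion holds for a potential of any sign, provided that $J$ is positive and the right side of (\ref{energy}) is negative.}

\section{Black hole solutions}\label{s5}

\emph{Nonpositive potentials.} Suppose that $V\le0$ on the whole target. A static BH with no growing perturbation must then have $V(\phi)\equiv0$. So $V'(\phi)\equiv0$, and $\phi$ is a harmonic map coupled to gravity. In four dimensions, Heusler's theorem~\cite{Heu} states that a static AF solution of this kind with nondegenerate horizons is the Schwarzschild BH with constant $\phi$. Every other static BH in such a theory is unstable.

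\emph{Monotone potentials.} Take one real scalar and a monotone $V$, in any dimension $n+1\ge4$. After $\phi\to-\phi$ if necessary, $V'\le0$, so that $\nabla^i(N\nabla_i\phi)\le0$.

For $\epsilon>0$, the function $z=\max(\phi_\infty-\phi-\epsilon,0)$ has bounded support. Since $N$ vanishes on $\Gamma$,
\[
\int N|\nabla z|^2=\int z\,\nabla^i(N\nabla_i\phi)\le0 .
\]
Hence $\phi\ge\phi_\infty$, and $V(\phi)\le V(\phi_\infty)=0$. If $V(\phi)\equiv0$, then $V'(\phi)\equiv0$, and the same argument applied to $-\phi$ shows that $\phi$ is constant. Therefore \emph{for a monotone potential, every static AF solution with nonconstant scalar is unstable}.

\emph{The potentials of Cadoni and Franzin.} These depend on a constant $\Lambda\neq0$ and a parameter $\frac12\le w<1$. For $w\ne\frac12,\frac34$, put $v=2w-1$ and $y=\phi/\sqrt{w-w^2}$. Then
\begin{align*}
V=2\Lambda\big[&(1-v)(1-2v)\sinh(1+v)y+4(1-v^2)\sinh vy\\
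&-(1+v)(1+2v)\sinh(1-v)y\big].
\end{align*}
Differentiating,
\be
\frac{dV}{dy}=8\Lambda\,v(1-v^2)(1-4v^2)\ f\big[v^2,(1-v)^2,(1+v)^2\big],
\ee
where the last factor is the second divided difference of $f(z)=\cosh(y\sqrt z)$. For $y\ne0$ this function is strictly convex in $z>0$, so $V$ is strictly monotone.

For $w=\frac12$ put $y=2\phi$, and for $w=\frac34$ put $y=2\phi/\sqrt3$. The potentials are, respectively,
\begin{align*}
4\Lambda\,(3\sinh y-y\cosh y-2y)&=-8\Lambda\sum_{j\ge2}\frac{(j-1)\,y^{2j+1}}{(2j+1)!},\\
\Lambda\,(12y\cosh y-9\sinh y-\sinh3y)&=-\Lambda\sum_{j\ge2}\frac{(3^{2j+1}-24j-3)\,y^{2j+1}}{(2j+1)!}.
\end{align*}
Both are strictly monotone. In each of these theories every hairy static solution of the type described in Sect.~\ref{s1} is unstable. This includes the exact BHs of Ref.~\cite{CF} for all values of their parameters.

\emph{Solutions without symmetry.} The hypotheses of the theorem do not force spherical symmetry, as the following deformation shows. Start from a BH of Ref.~\cite{CF}, with metric $-U_0dt^2+dr^2/U_0+R^2d\Omega^2$ and scalar $\phi_0$. Its potential $V_0$ is negative for $r\ge r_h$ and decays as $r^{-5}$.

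Keep $R$, and introduce four scalars $(\psi(r),\mathbf y)$, where $\mathbf y=\eta\,r^{-2}\hat{\mathbf x}$, $\hat{\mathbf x}$ is the radial unit vector and $\eta$ is small. The Einstein equations become
\[
\frac{R''}{R}=-\psi'^2-\frac{4\eta^2}{r^6},\qquad
\big(R^4(U/R^2)'\big)'=-2+\frac{4\eta^2}{r^4},\qquad V=-\frac{(R^2U')'}{R^2}.
\]
They are solved by
\[
\psi'^2=\phi_0'^2-\frac{4\eta^2}{r^6},\qquad U=U_0+\frac43\,\eta^2R^2\int_r^\infty\frac{dr}{r^3R^4}.
\]
The nondegenerate horizon persists, and $V=V_0+O(\eta^2r^{-6})$ remains negative.

Take the potential in the form $V_1(\psi)+V_2(\psi)|\mathbf y|^2$. The equation for $\mathbf y$ fixes $V_2$, and the value of $V$ then fixes $V_1$. Both are smooth, also at infinity, where $\psi$ is an analytic function of $1/r$ with nonzero derivative. The equation for $\psi$ follows from the Bianchi identity.

The scalars now embed the interior of $\Sigma$ in $\mathbb R^4$. Make any sufficiently small change of $g$ in an interior ball, keeping $N$. Define $V$ by (\ref{lapse}) and $\gamma$ by $\nabla^2N=NE$. Then $C=0$, $V<0$, and $\gamma$ is still positive definite.

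Near the image of the ball, change the target metric so that it induces $\gamma$. Give the potential the value $V$ on the image, and the normal derivative required by the scalar equation. The tangential part of that equation again follows from the Bianchi identity. For a generic change of $g$, the resulting BH has $1/r$ hair and no spatial Killing field, and the theorem shows that it is unstable.

\section{Concluding remarks}\label{s6}

A linearly stable static AF solution of the class studied here must either have $V(\phi)\equiv0$ or reach values of $\phi$ where $V>0$. Only the potential near the range of $\phi$ enters the proof. In particular, the instability of the BHs of Ref.~\cite{CF} remains if their potential is modified away from that range so as to be bounded from below.

In those theories $V''(0)=0$. The linearized equations around the Schwarzschild solution are therefore those of vacuum gravity and a free massless scalar, which have no growing modes~\cite{KW,DHR}. The instability attributed to that solution in Ref.~\cite{CF} can only be nonlinear. Large hairy BHs approach it thermodynamically, but each of them is already unstable at linear order.

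We have not estimated the rate $\omega$, and degenerate or rotating horizons are not covered. When $V$ changes sign along the solution, Eq.~(\ref{energy}) gives only a sufficient condition for instability. Whether a stable static BH without symmetry can exist in that case is left open.

\end{document}
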